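\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Casimir effect in a row of disclinations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The electromagnetic quantum vacuum is studied in an insulator that contains a straight row of parallel wedge disclinations. The medium may be dispersive, absorbing and magnetic, the temperature is arbitrary, and no expansion in the Frank angles is made. The force across a gap in the row is shown to obey a comparison principle, which fixes its sign from the Frank angles accumulated on the two sides. Like disclinations attract and unlike ones repel, so the vacuum pushes a disclination dipole apart. Two-sided bounds are obtained for the force and for the energy density on the axis. The known energy density of a single disclination is the case of equality.
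\end{abstract}

\section{Introduction}

A wedge disclination leaves a medium locally flat, yet it alters the modes of the electromagnetic field and hence their zero-point fluctuations. For one defect with cone parameter $\alpha$, in a nondispersive insulator at zero temperature, Moraes~\cite{Mor} obtained the energy density
\begin{equation}\label{u}
u_\alpha(\rho)=\frac{\hbar c}{720\pi^2 n\rho^4}\left(11-\frac{10}{\alpha^2}-\frac{1}{\alpha^4}\right)
\end{equation}
at distance $\rho$, the counterpart of a cosmic string result~\cite{Fro}.\footnote{Reference~\cite{Mor} has $\varepsilon$ in place of the refractive index $n=\sqrt{\varepsilon\mu}$. The factor $1/n$ is known from the medium-filled wedge~\cite{Bre} and is confirmed below.} From the change of sign at $\alpha=1$ he inferred that the two members of a disclination dipole attract. Temperature, magnetic response and absorption were left for later work.

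A force needs at least two defects, and then the variables do not separate. For cosmic strings the interaction has been computed to first order in each deficit angle~\cite{Gal,Ali,Kab,Gra}, and for a scalar field with one string exact and the other weak~\cite{Bor,Mun}. At lowest order it is proportional to minus the product of the angles, which already casts doubt on the attraction of a dipole. Castro-Alvaredo, Doyon and Fioravanti~\cite{Cas} gave a form factor series for two conical points of arbitrary angle in two-dimensional free theories and tested its short-distance limit. General theorems on the sign of Casimir forces cover mirror-image bodies~\cite{Ken,Bac} and scalar fields coupled to positive potentials~\cite{Sch}. Neither class contains a dipole or a general row of defects.

In this work I treat any finite number of disclinations in a row, at finite angles, in a dispersive medium at any temperature. The main results are the comparison principle~(\ref{comp}), the sign law~(\ref{sign}) and the bounds~(\ref{pbound}), which extend~(\ref{u}) to a row. The reason behind them is simple. A disclination acts in opposite ways on fields that are even and odd about the row, but these fields also exert boundary stresses of opposite signs, so their forces add. The proof combines two classical tools, the kernel functions of Bergman and Schiffer~\cite{Ber} and Rellich's identity~\cite{Rel}.

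\section{QED in multiconical space}

In the geometric theory of defects~\cite{Kat}, a medium with wedge disclinations parallel to the $z$ axis has a cross-section $\Sigma$ that is flat except at isolated points. The total angle around the $j$th point is $2\pi\alpha_j=2\pi+\lambda_j$. The Frank angle $\lambda_j\neq0$ is negative for a defect of positive curvature.

By a \emph{row} I mean that $\Sigma$ consists of two copies of an unbounded flat polygon $\Omega$, glued along their boundary. The corners of $\Omega$ are the defects and have interior angles $\pi\alpha_j$. Its boundary is the axis of the row, a line of mirror symmetry. Any two disclinations form a row. I assume $\sum_j\lambda_j>-2\pi$, so that $\Sigma$ opens into a cone at infinity.

Choose a gap of length $d$ between two neighbours and place it on the $x$ axis, with $\Omega$ above it. It divides the defects into a left group $A$ and a right group $B$. In each group, number the defects outward from the gap and put $\Lambda_k=\lambda_1+\dots+\lambda_k$. Let $C_B$ be the boundary of $\Omega$ to the right of the gap. Its $k$th edge makes the angle $-\Lambda_k/2$ with the $x$ axis, so the outward normal $\eta$ has
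\begin{equation}\label{eta}
\eta_x=-\sin(\Lambda_k/2).
\end{equation}
Call a group \emph{definite}, with sign $\sigma$, if
\begin{equation}\label{def}
\begin{aligned}
-2\pi<\Lambda_k\leq0\quad&\text{for all }k\qquad(\sigma=+1),\quad\text{or}\\
0\leq\Lambda_k<2\pi\quad&\text{for all }k\qquad(\sigma=-1).
\end{aligned}
\end{equation}
The individual angles may have both signs. If $\sigma_B=+1$, then $C_B$ never descends, and it cuts a region $P_B$ out of the upper half-plane. If $\sigma_B=-1$, it never rises, and the region $P_B$ between it and the $x$ axis is attached to the half-plane from below. The region $P_A$ is defined likewise. Attached regions lie on separate sheets where they overlap. Removed regions must not meet, or the medium would close up.

Call a group \emph{purely negative} if all its $\lambda_j$ are positive, however large, and give it $\sigma=-1$. Such a group also only adds to the half-plane, since it is built by attaching a wedge of angle $\lambda_j/2$ at each corner in turn.

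The medium enters through $\varepsilon(i\xi)$ and $\mu(i\xi)$, which I take to be positive, with product bounded away from zero. In Lifshitz theory~\cite{Dzy} the stress is a sum over the frequencies $\xi_l=2\pi lk_BT/\hbar$, with the part belonging to the defect-free medium subtracted. With $k$ the wave number along $z$, write
\begin{equation}\label{S}
\kappa^2=k^2+\varepsilon(i\xi_l)\mu(i\xi_l)\frac{\xi_l^2}{c^2},\qquad
\cS=k_BT\sum_{l=-\infty}^{\infty}\int\frac{dk}{2\pi}.
\end{equation}
At $T=0$ and constant $n$, $\cS$ becomes $(\hbar c/2\pi n)\int_0^\infty\kappa\,d\kappa$.

At each frequency, absorbing $\sqrt\varepsilon$ into $\mathbf E$ and $\sqrt\mu$ into $\mathbf H$ gives the empty-space problem at frequency $\sqrt{\varepsilon\mu}\,\xi_l$. A rotation in the plane of Euclidean time and $z$ then sets $k=0$ without changing the transverse stresses. One polarization is now described by $A_z$ alone, and has the action and transverse stress of a minimally coupled scalar of mass $\kappa$ on $\Sigma$. The other is its electric--magnetic dual and has the same stress. The momentum flux in the plane is therefore
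\begin{equation}\label{T}
\begin{gathered}
T_{ij}=2\,\cS\,\tau_{ij}[G-G_0],\\
\tau_{ij}[H]=\tfrac12\left[\partial_i\partial_j'+\partial_j\partial_i'-\delta_{ij}(\nabla\!\cdot\!\nabla'+\kappa^2)\right]H(\bx,\bx')\big|_{\bx'=\bx}.
\end{gathered}
\end{equation}
Here $G$ is the Green's function of $-\Delta+\kappa^2$ on $\Sigma$, for fields of finite energy at the defects, and $G_0=K_0(\kappa|\bx-\bx'|)/2\pi$. The mean transverse pressure is
\begin{equation}\label{p}
p=\tfrac12(T_{xx}+T_{yy})=-\cS\,\kappa^2(G-G_0)(\bx,\bx).
\end{equation}
At $T=0$ and constant $n$, $p$ equals the energy density $u$: boost invariance along $z$ gives $T_{zz}=-u$, and tracelessness gives $u=2p+T_{zz}$.

Let $\Gamma$ be a curve in $\Omega$ from the gap to infinity, ending in a ray whose direction lies strictly between those of the two infinite edges. Let its normal $\eta$ point toward $B$. Widening the gap inserts a thin strip along $\Gamma$ and along its mirror image. The force per unit length conjugate to $d$ is thus
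\begin{equation}\label{f}
f=2\int_\Gamma T_{xj}\,\eta_j\,d\ell ,
\end{equation}
and $f<0$ means attraction. The tensor $T_{ij}$ is conserved, $T_{xy}$ vanishes on the gap by symmetry, and no flux escapes at infinity (see the appendix). Hence $f$ does not depend on $\Gamma$. It is unchanged when the row is reflected so as to exchange $A$ and $B$. If $A$ is empty, $\Gamma$ can be folded onto the $x$ axis to the left, and $f=0$.

For a single cone, with $\varphi$ the true polar angle of period $2\pi\alpha$, the Kontorovich--Lebedev transform gives (compare~\cite{Bor,Mun})
\begin{equation}\label{KL}
G=\frac1{\pi^2}\int_0^\infty d\nu\,K_{i\nu}(\kappa\rho)K_{i\nu}(\kappa\rho')\,
\frac{\sinh\pi\nu}{\sinh\pi\alpha\nu}\cosh\nu(\pi\alpha-|\varphi-\varphi'|).
\end{equation}
Subtracting the case $\alpha=1$ replaces the last two factors by $\hat g(\nu)\cosh\nu(\varphi-\varphi')$. The pressure around one disclination is then
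\begin{equation}\label{p1}
p_\alpha(\rho)=-\frac1{\pi^2}\,\cS\,\kappa^2\!\int_0^\infty\!\hat g(\nu)K_{i\nu}^2(\kappa\rho)\,d\nu,\qquad
\hat g(\nu)=\frac{\sinh\pi(1-\alpha)\nu}{\sinh\pi\alpha\nu}.
\end{equation}
At $T=0$ and constant $n$ this reduces to~(\ref{u}). Indeed, $\int_0^\infty\kappa^3K_{i\nu}^2(\kappa\rho)\,d\kappa=\pi\nu(1+\nu^2)/(3\rho^4\sinh\pi\nu)$ and, with $q=1/\alpha$,
\begin{equation}\label{J}
\int_0^\infty\frac{\nu(1+\nu^2)\,\hat g}{\sinh\pi\nu}\,d\nu
=\frac{q^2-1}{12}+\frac{q^4-1}{120},
\end{equation}
as one sees from $\hat g/\sinh\pi\nu=\coth\pi\alpha\nu-\coth\pi\nu$.

\section{Sign of the force}

Keep a definite group $B$ fixed and consider two choices of the left group, either of which may be empty. Suppose that their polygons satisfy $\Omega\subset\Omega'$ and $\Omega\neq\Omega'$, the difference lying to the left of $\Gamma$. Let $f$ and $f'$ be the two forces.

Splitting the field into parts that are even and odd about the axis gives
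\begin{equation}\label{DN}
G=\tfrac12\left(G^{\rm N}_\Omega+G^{\rm D}_\Omega\right),\qquad \bx,\bx'\in\Omega,
\end{equation}
in terms of the Neumann and Dirichlet Green's functions of the polygon. Use the inner product $\int(\nabla\psi\cdot\nabla\chi+\kappa^2\psi\chi)$. By Parseval's identity, $G^{\rm D}$ and $G^{\rm N}$ are the sums of the products $\psi(\bx)\psi(\bx')$ over real orthonormal bases of the Sobolev spaces $H^1_0$ and $H^1$, respectively.

Extension by zero makes $H^1_0(\Omega)$ a closed subspace of $H^1_0(\Omega')$. Restriction makes $H^1(\Omega')$ a closed subspace of $H^1(\Omega)\oplus H^1(\Omega'\setminus\overline\Omega)$. Let $\{\psi_m\}$ and $\{\chi_m\}$ be orthonormal bases of the two orthogonal complements. Then, in $\Omega$,
\begin{equation}\label{ker}
\begin{aligned}
G^{\rm D}_\Omega-G^{\rm D}_{\Omega'}&=-\sum_m\psi_m(\bx)\psi_m(\bx'),\\
G^{\rm N}_\Omega-G^{\rm N}_{\Omega'}&=+\sum_m\chi_m(\bx)\chi_m(\bx').
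\end{aligned}
\end{equation}
Orthogonality to test functions shows that all the $\psi_m$ and $\chi_m$ solve $\Delta\psi=\kappa^2\psi$ in $\Omega$. On the part of the boundary to the right of $\Gamma$, the $\psi_m$ obey the Dirichlet condition and the $\chi_m$ the Neumann condition. Interior estimates for this equation allow the series to be differentiated term by term.

For one such function, put $w[\psi]=|\nabla\psi|^2+\kappa^2\psi^2$. The vector
\[
\tau_{xj}[\psi]=\partial_x\psi\,\partial_j\psi-\tfrac12\delta_{xj}\,w[\psi]
\]
has zero divergence. Its normal component is $+\frac12\eta_xw$ on a Dirichlet edge and $-\frac12\eta_xw$ on a Neumann edge. Apply the divergence theorem to the region between $\Gamma$ and $C_B$. The gap does not contribute, because $\eta_x=0$ there. Since $w$ is integrable, the flux through large arcs tends to zero along a sequence of radii.

At a corner, $\psi$ is a series in $I_{m/\alpha_j}(\kappa r)$ times angular factors. The flux through an arc of small radius $r$ is therefore $O(r^{2/\alpha_j-1})+O(r)$. This tends to zero, because~(\ref{def}) implies $\lambda_j<2\pi$, that is, $\alpha_j<2$. Hence
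\begin{equation}\label{rel}
\begin{aligned}
\int_\Gamma\tau_{xj}[\psi_m]\,\eta_j\,d\ell&=+\frac12\int_{C_B}\eta_x\,w[\psi_m]\,d\ell,\\
\int_\Gamma\tau_{xj}[\chi_m]\,\eta_j\,d\ell&=-\frac12\int_{C_B}\eta_x\,w[\chi_m]\,d\ell.
\end{aligned}
\end{equation}
The opposite signs in~(\ref{ker}) and~(\ref{rel}) compensate. Inserting them in~(\ref{f}), with the interchange of sum and integral justified in the appendix, one finds
\begin{equation}\label{diff}
f-f'=-\cS\int_{C_B}\eta_x\sum_m\bigl(w[\psi_m]+w[\chi_m]\bigr)\,d\ell .
\end{equation}

By~(\ref{eta}) and~(\ref{def}), $\sigma_B\eta_x\geq0$ on $C_B$, with strict inequality on the first edge. Suppose that every $w[\psi_m]$ vanished on that edge. Each $\psi_m$ would have zero Cauchy data there and so would vanish throughout $\Omega$. Then $G^{\rm D}_\Omega=G^{\rm D}_{\Omega'}$ in $\Omega$, which is impossible, since $G^{\rm D}_{\Omega'}$ is positive on the part of $\partial\Omega$ interior to $\Omega'$. This proves the \emph{comparison principle}: for a definite group $B$,
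\begin{equation}\label{comp}
\Omega\subset\Omega',\quad\Omega\neq\Omega'\qquad\Longrightarrow\qquad\sigma_B\,(f-f')<0 .
\end{equation}
The inequality holds for each $\kappa$ separately, so it is independent of the temperature and of the dispersion law.

Now compare a left group $A$ with the empty one, for which the force is zero. A group with $\sigma_A=+1$ makes the polygon smaller, and one with $\sigma_A=-1$ makes it larger. The result is the \emph{sign law}: if each of the two groups is definite or purely negative, then
\begin{equation}\label{sign}
\operatorname{sign}f=-\sigma_A\sigma_B .
\end{equation}
The argument above proves this whenever at least one group is definite. The remaining case, two purely negative groups, is proved in the next section.

When both groups are definite, (\ref{comp}) also says that $|f|$ increases strictly when $P_A$ or $P_B$ is enlarged. Moving $A$ to the left shrinks $P_A$, so \emph{$|f|$ decreases strictly with $d$}. Moreover, $P_A$ contains the wedge of angle $\frac12\min_k|\Lambda_k|$ at its first corner and is contained in the wedge of angle $\frac12\max_k|\Lambda_k|$. The same holds for $P_B$. Replacing first one group and then the other gives
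\begin{equation}\label{fbound}
|f_{\min}(d)|\leq|f|\leq|f_{\max}(d)|.
\end{equation}
Here $f_{\min}$ and $f_{\max}$ are the forces between two single disclinations at distance $d$. They carry, on each side, the $\Lambda_k$ of smallest and of largest modulus, respectively. The upper bound requires that pair to exist, that is, its two angles must add up to more than $-2\pi$.

The same wedges bound the local pressure. Let a definite group be the whole row, and let $\bx$ lie on the axis at distance $\rho$ beyond its first defect. On the axis $G^{\rm D}$ vanishes, so~(\ref{p}), (\ref{DN}) and~(\ref{ker}) show that $p(\bx)$ is nondecreasing in $\Omega$. Therefore
\begin{equation}\label{pbound}
p_{\alpha_-}(\rho)\leq p(\bx)\leq p_{\alpha_+}(\rho),\qquad
\alpha_-=1+\frac{\min_k\Lambda_k}{2\pi},\quad\alpha_+=1+\frac{\max_k\Lambda_k}{2\pi}.
\end{equation}
At $T=0$ and constant $n$ these are bounds on the energy density, with both sides given by~(\ref{u}). For a single defect they coincide.

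Every single disclination is definite or purely negative. Thus two disclinations of like curvature always attract, and two of unlike curvature always repel. In particular, the electromagnetic vacuum tends to \emph{separate} a dipole, contrary to the inference in~\cite{Mor}.

A dipole lying along the row is an edge dislocation with Burgers vector normal to the row. Its accumulated angles are $(\lambda,0)$ seen from one end and $(-\lambda,0)$ from the other, so it is definite for $|\lambda|<2\pi$. Two such dislocations repel if their Burgers vectors are parallel and attract if they are antiparallel. In a finite alternating row $\lambda,-\lambda,\lambda,\dots$, the disclination model of a tilt boundary~\cite{Li}, the force across every gap is repulsive.

\section{Multiple reflections}

It remains to treat two purely negative groups and to evaluate the pair forces in~(\ref{fbound}). Assume in this section that all $\alpha_j>1$, or that the row is a pair with both $\alpha_j>1/2$. The lines perpendicular to the axis through the gaps then cut $\Sigma$ into pieces, each of which is part of a single cone. The usual scattering construction~\cite{Rah} applies to these pieces.

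On each side of a defect, take right-handed Cartesian coordinates centred on it, with the $x$ axis pointing away from it along the row. The waves
\[
e_\theta(\bx)=\exp[-\kappa(x\cosh\theta+iy\sinh\theta)]
\]
are outgoing, and the waves $1/e_\theta$ are incoming. The field of a source at $\bx'$ is $G_0=\frac1{4\pi}\int d\theta\,e_\theta(\bx')/e_\theta(\bx)$ for $x<x'$. Shifting the contour in the standard integral for $K_{i\nu}$ gives
\[
K_{i\nu}(\kappa\rho)\,e^{-\nu\varphi}=\frac12\int d\theta\,e^{-i\nu\theta}e_\theta(\bx),\qquad|\varphi|<\pi/2 .
\]
For two points on the same side of a single defect, (\ref{KL}) therefore becomes
\begin{equation}\label{refl}
G-G_0=\frac1{4\pi}\iint d\theta\,d\theta'\,e_\theta(\bx)\,g(\theta-\theta')\,e_{\theta'}(\bx'),
\end{equation}
where $g(s)=\frac1{2\pi}\int\hat g(\nu)e^{-i\nu s}d\nu$. For $\alpha>1$ and points on opposite sides, replace $\varphi$ by $\varphi+\pi\alpha$ in~(\ref{KL}). Then $G$ itself has the form~(\ref{refl}), with a kernel $h$ whose transform is $\sinh\pi\nu/\sinh\pi\alpha\nu$. Explicitly,
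\begin{equation}\label{gh}
g(s)=-\frac q{2\pi}\,\frac{\sin\pi q}{\cosh qs-\cos\pi q},\qquad
h(s)=\frac q{2\pi}\,\frac{\sin\pi q}{\cosh qs+\cos\pi q}.
\end{equation}
An incoming amplitude is reflected by convolution with $g$ and transmitted by convolution with $h$. Both $g$ and $\hat g$ have the sign of $q-1$, and $h>0$. The transforms are largest in modulus at $\nu=0$, so on $L^2(d\theta)$ the norms are $\|g\|=|q-1|$ and $\|h\|=q$.

Across a gap of length $d$ the two coordinate systems are related by $\tilde\bx=(d,0)-\bx$. An outgoing amplitude thus arrives at the neighbour multiplied by $U=e^{-\omega d}$, where $\omega=\kappa\cosh\theta$.

Consider a purely negative group. Let $R'$ be the reflection operator of the group without its first defect, and put $\tilde R=UR'U$, with $U$ taken for the first spacing. Summing the reflections behind the first defect gives
\begin{equation}\label{rec}
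R=g+h\tilde R\,(1-g\tilde R)^{-1}h .
\end{equation}
Suppose that $R'$ is symmetric, with a bounded nonpositive kernel and norm at most $1$. The geometric series converges because $\|g\|=1-q<1$. Each of its terms contains an odd number of reflections, so the kernel of $R$ is strictly negative. It is also symmetric, and it is bounded because $h\in L^2$. Finally, $\|R\|\leq1-q+q^2/q=1$. By induction these properties hold for every purely negative group.

In the strip between $A$ and $B$ write
\[
G-G_0=\int d\theta\,\bigl[b(\theta)\,e_\theta(\bx)+\tilde b(\theta)\,e_\theta(\tilde\bx)\bigr].
\]
With $a=e_\theta(\bx')/4\pi$ and $\tilde a=e_\theta(\tilde\bx')/4\pi$, the matching conditions are $b=R_A(a+U\tilde b)$ and $\tilde b=R_B(\tilde a+Ub)$. Their solution is
\begin{equation}\label{b}
b=(1-M)^{-1}R_A(a+UR_B\tilde a),\qquad M=R_AUR_BU,
\end{equation}
and similarly for $\tilde b$. Since $\|M\|\leq e^{-2\kappa d}$, this gives a convergent series for $G$, and by~(\ref{p}) for the pressure in the strip. The traces below exist because $U^{1/2}RU^{1/2}$ is Hilbert--Schmidt.

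Take $\Gamma$ perpendicular to the axis, so that $f=\int_{-\infty}^\infty T_{xx}\,dy$. The integral pairs waves of opposite transverse wave number. Two waves decaying in the same direction give a factor $\cosh^2\theta-\sinh^2\theta-1=0$. A product $e_\theta(\bx)/e_{\theta'}(\bx')$ gives $\int\tau_{xx}\,dy=-2\pi\omega\,\delta(\theta-\theta')$. By~(\ref{b}) such products have the kernel $M(1-M)^{-1}/4\pi$, and those with $\bx$ and $\bx'$ exchanged contribute equally. Hence
\begin{equation}\label{det}
f=-2\,\cS\sum_{m\geq1}\Tr(\omega M^m)=-\frac{\partial F}{\partial d},\qquad F=\cS\ln\det(1-M),
\end{equation}
where the second equality uses the symmetry of $R_A$ and $R_B$.

For two purely negative groups the kernel of $M$ is positive, so $f<0$. This completes the proof of~(\ref{sign}). In fact each trace is an integral of decaying exponentials in $d$ with a positive weight, so $-f$ is completely monotone in $d$.

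For a pair, $M=g_1Ug_2U$, and the expansion of the determinant is the free boson form factor series of the type studied in~\cite{Cas}. Its first term is
\begin{equation}\label{F1}
F_1=-\cS\Tr M=-2\,\cS\int ds\,g_1(s)g_2(s)\,K_0\!\left(2\kappa d\cosh\tfrac s2\right).
\end{equation}
The remainder is easily controlled. Put $\gamma=(q_1-1)(q_2-1)$, so that $|\gamma|<1$. Up to the sign of $\gamma$, the nonzero eigenvalues of $M$ are those of the positive operator $|g_1|^{1/2}U|g_2|U|g_1|^{1/2}$. They therefore lie between $0$ and $\gamma$. Since $-\ln(1-t)/t$ is increasing,
\begin{equation}\label{err}
\frac F{F_1}\quad\text{lies between}\quad1\quad\text{and}\quad-\frac{\ln(1-\gamma)}{\gamma}.
\end{equation}
For the dipole of a hexagonal crystal, $\alpha_{1,2}=5/6,\,7/6$ and $\gamma=-1/35$. Its free energy is positive and is given by~(\ref{F1}) to better than $1.5\%$, for every dispersion law and temperature.

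At $T=0$ and constant $n$,
\begin{equation}\label{F0}
F_1=-\frac{\hbar c}{4\pi nd^2}\int ds\,\frac{g_1(s)g_2(s)}{\cosh^2(s/2)}.
\end{equation}
If the second defect is weak, $g_2\simeq-\lambda_2/[8\pi\cosh^2(s/2)]$. The Fourier transform of $\cosh^{-4}(s/2)$ is $8\pi\nu(1+\nu^2)/(3\sinh\pi\nu)$, and~(\ref{J}) gives
\begin{equation}\label{weak}
F=-\tfrac12\lambda_2\,d^2\,u_{\alpha_1}(d)+O(\lambda_2^2).
\end{equation}
The energy density~(\ref{u}) thus reappears as the first Taylor coefficient of the interaction. If both defects are weak, $F\simeq-\hbar c\lambda_1\lambda_2/(120\pi^3nd^2)$. For $n=1$ this is twice the result for a minimally coupled scalar in~\cite{Kab}.\footnote{The gauge-field value in~\cite{Kab} has the same sign but is $7/2$ times larger. It is obtained by neglecting the spin connection as being of second order in the deficit angles. The product $\lambda_1\lambda_2$ is itself of that order.}

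\section{Concluding remarks}

The electromagnetic Casimir force across a gap in a row of disclinations has a sign fixed by geometry, provided the Frank angle accumulated on each side keeps its sign in the sense of~(\ref{def}) or comes from negative-curvature defects only. Temperature, magnetic response and absorption change its size but cannot reverse it.

Some condition on the accumulated angles is unavoidable. At weak coupling the force is a sum over pairs, and at $T=0$ and constant $n$ summation by parts turns it into
\[
f\simeq-\frac{\hbar c}{5\pi^3n}\int_0^\infty\!\!\int_0^\infty\frac{\Lambda_A(s)\Lambda_B(s')}{(d+s+s')^5}\,ds\,ds',
\]
where $\Lambda(s)$ is the angle accumulated within a distance $s$ of the gap. If one of these functions takes both signs, the spacings can be chosen so that either sign dominates.

The model is the conical one of~\cite{Mor}, with cores of zero radius, and only the electromagnetic force has been considered. The stability of a real dipole also depends on elastic forces. The proof relies on the mirror symmetry of a row, and I do not know whether the sign law extends to defects that are not collinear.

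\begin{center}
{\bf APPENDIX}
\end{center}

\noindent
Here the convergence statements used above are justified. Suppose that a flat disc of radius $\rho$ centred at $\bx$ lies in a domain. The argument leading to~(\ref{ker}) shows that the Green's function of that domain lies, as a quadratic form on the disc, between the Dirichlet and Neumann Green's functions of the disc. The difference $H$ of any two such Green's functions therefore satisfies $-K\leq H\leq K$, where
\[
K=\frac1{2\pi}\sum_{m=-\infty}^\infty\frac{I_m(\kappa r)I_m(\kappa r')\cos m(\varphi-\varphi')}{\kappa\rho\,I_m(\kappa\rho)I_m'(\kappa\rho)} .
\]
At the centre of the disc only $m=0,\pm1$ matter:
\[
\kappa^2K=\frac{\kappa}{2\pi\rho\,I_0(\kappa\rho)I_1(\kappa\rho)},\qquad
\partial_i\partial_j'K=\frac{\kappa\,\delta_{ij}}{4\pi\rho\,I_1(\kappa\rho)I_1'(\kappa\rho)}.
\]
Hence, with a numerical constant $C$,
\[
\kappa^2|H|+|\partial_i\partial_j'H|\leq C\rho^{-2}e^{-\kappa\rho}\qquad\text{at }\bx'=\bx .
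\]

Far from the defects on $\Sigma$, $\rho$ can be taken proportional to the distance from the row's defects. Applied to $H=G-G_0$, the bound shows that the integral~(\ref{f}) converges together with $\cS$, and that the flux through large arcs tends to zero.

Along the final ray of $\Gamma$, such discs also fit inside $\Omega$ and $\Omega'$, so the bound applies to the two kernels in~(\ref{ker}). On the remaining compact part of $\Gamma$ these kernels are smooth, at the foot of $\Gamma$ by reflection across the gap. It follows that $\sum_m(w[\psi_m]+w[\chi_m])$ is integrable on $\Gamma$. Since $|\tau_{xj}\eta_j|\leq w/2$ for each function, the sum over $m$ may be taken outside the integral on $\Gamma$. On $C_B$ all terms have the same sign, so it may be put back inside. This gives~(\ref{diff}).

\end{document}
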